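\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\CD}{\mathscr D}
\newcommand{\CM}{\mathscr M}
\newcommand{\CP}{\mathscr P}
\newcommand{\CR}{\mathscr R}
\newcommand{\CX}{\mathscr X}
\DeclareMathOperator{\Sub}{Sub}

\begin{document}

\title[Equivalences of Dold-Kan type from a tower of kernels]{Equivalences of Dold-Kan type\\ from a tower of kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, under the original assumptions, of the theorem of Lack and Street which unifies the Dold-Puppe-Kan theorem with results of Pirashvili and of Church, Ellenberg and Farb. Each value of a functor is taken apart by a finite sequence of split epimorphisms, one for each proper subobject. Since this step does not use addition, it also proves the monadicity theorem of Lack and Street for semiabelian categories without their extra assumption.
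\end{abstract}

\maketitle
\tableofcontents

\noindent{\small\emph{2020 Mathematics Subject Classification:} 18E05; 18A25; 18A32; 18E13; 18G31}

\section{Introduction}

This paper gives an elementary proof of the equivalence
\begin{equation}\label{basic}
[\CP,\CX]\simeq[\CD,\CX]_{\mathrm{pt}}
\end{equation}
of Lack and Street \cite{LS,LScorr}. Here $\CP$ is a category with a certain three-fold factorization, $\CD$ is a category with zero morphisms made from the middle factors, and $\CX$ is any additive category with finite direct sums and split idempotents. The subscript selects the functors which preserve zero morphisms. The precise statement is Theorem~\ref{main} below. It is Theorem~6.7 in the corrected arXiv version of \cite{LS}, whose numbering we use in all references to that paper.

For $\CP=\Delta^{\mathrm{op}}$, the equivalence \eqref{basic} is the one between simplicial objects and chain complexes \cite{Dold,DoldPuppe,Kan}. For finite pointed sets it is Pirashvili's theorem \cite{Pir}. For finite sets and injective partial functions it is the classification of $\mathrm{FI}\sharp$-modules in \cite{CEF}. Earlier general frameworks are due to S\l omi\'nska \cite{Slom} and Helmstutler \cite{Helm}.

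We know of two proofs of \eqref{basic} in full generality. Lack and Street use a comparison theorem for enriched modules to reduce to the case where all middle factors are invertible. They then compute two Kan extensions, prove two functors comonadic, and compare the comonads by inverting a triangular matrix. Walde \cite{Walde} obtains \eqref{basic} from a stronger theorem about $\infty$-categories. He constructs Kan extensions inductively, at each step inverting a triangular matrix from a sum to a product and taking the complement of the resulting retract. Related results under different hypotheses have been given by Berger, Cazanave and Waschkies \cite{Berger}, and, using normalization idempotents and Morita theory, by Li \cite{Li} and Warg \cite{Warg}.

The present proof has no reduction, Kan extension or comonad, and it has no matrix to invert. It rests on one observation. List the subobjects $m_j\colon U_j\to A$ in a suitable order, each with its given retraction $m_j^*$. For a functor $T\colon\CP\to\CX$, let $K_j$ be the part of $TA$ killed by all $Tm_i^*$ with $i>j$. Then \emph{$Tm_j^*$ restricts to a split epimorphism from $K_j$ onto the normalized part of $TU_j$, with section $Tm_j$ and kernel $K_{j-1}$}. In an additive category this gives the invertibility of the counit at once, and a triangle identity takes care of the unit.

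The idea of removing one split epimorphism at a time is classical for simplicial objects. Our closest model is the decomposition of a simplicial group as an iterated semidirect product, due to Conduch\'e \cite{Cond} and Carrasco-Cegarra \cite{CC}; see also \cite{Ant}. The ordering of the subobjects is the one by which Lack and Street make their matrix triangular. Our contribution is to see that this ordering alone supports the classical method, with no need for simplicial identities.

The plan is as follows. Section~\ref{setting} states the assumptions and proves the two combinatorial facts we need. Section~\ref{ker} reads off the adjunction from the Yoneda lemma. The material of these two sections is essentially in \cite{LS}, but we prove all of it. Section~\ref{tow} contains the observation above and the theorem, and Section~\ref{exx} illustrates them. Lack and Street also extended a monadicity theorem of Bourn \cite{Bourn} for semiabelian $\CX$, under a seventh assumption. They expected this assumption to be unnecessary, and sought a proof nearer to the additive one. Section~\ref{semi} supplies such a proof.

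\section{The setting}\label{setting}

The data are those of \cite{LS}: a category $\CP$, a subcategory $\CM$ to which every isomorphism of $\CP$ belongs, and an identity-on-objects functor $(-)^*\colon\CM^{\mathrm{op}}\to\CP$ satisfying $m^*m=1$. The letters $k,\ell,m,n$ always denote members of $\CM$.

Call $m$ \emph{proper} when it is not invertible. If $mk$ is invertible then so are $m$ and $k$, because $m$ is then both a monomorphism and a split epimorphism. For invertible $u$ we have $u^*=u^{-1}$, and we say that $m$ and $mu$ represent the same \emph{subobject} of their codomain. The set of subobjects of $A$ is denoted by $\Sub A$.

A morphism $r$ belongs to the class $\CR$ when it can be written as $mxn^*$ only with $m$ and $n$ both invertible. This class contains the isomorphisms and is stable under composition with them on either side. The letters $r,r',r''$ denote members of $\CR$. Here are the six assumptions of \cite{LS}.

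\begin{assumption}\label{a1}
Each morphism of $\CP$ has an expression $nrm^*$, unique up to isomorphisms of the two intermediate objects.
\end{assumption}

\begin{assumption}\label{a2}
A composite of two members of $\CR$ has the form $rm^*$.
\end{assumption}

\begin{assumption}\label{a3}
For proper $m$, no composite $m^*r$ lies in $\CR$.
\end{assumption}

\begin{assumption}\label{a4}
The morphisms $mn^*$ form a subcategory of $\CP$.
\end{assumption}

\begin{assumption}\label{a5}
Each object has finitely many subobjects.
\end{assumption}

\begin{assumption}\label{a6}
Each $\Sub A$ carries a transitive antisymmetric relation which relates $m$ to $n$ whenever $m^*n\in\CM$.
\end{assumption}

Borrowing a word from \cite{Walde}, we call a morphism \emph{singular} when it has the form $xk^*$ with $k$ proper.

\begin{proposition}\label{sing}\leavevmode
\begin{enumerate}
\item[(a)] The nonsingular morphisms are precisely those of the form $mr$.
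\item[(b)] If $f$ is singular then so are $gf$ and $fr$, for $g\in\CP$ and $r\in\CR$.
\item[(c)] A composite of two members of $\CR$ is either in $\CR$ or singular.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $mrk^*$ is nonsingular then $k$ is invertible and can be absorbed into $r$. Conversely, suppose $mr=xk^*$, and write $x=nr'\ell^*$. Then $mr1^*=nr'(k\ell)^*$. By the uniqueness in Assumption~\ref{a1}, $k\ell$ is invertible, and hence so is $k$.

(b) The case of $gf$ is immediate. For $fr$ it is then enough to treat $f=k^*$ with $k$ proper. Were $k^*r$ nonsingular, (a) would give $k^*r=mr'$, whence $(km)^*r=r'$. As $km$ is proper, this contradicts Assumption~\ref{a3}.

(c) By Assumption~\ref{a2} the composite is $rm^*$, and $m$ is either invertible or proper.
\end{proof}

Write $[f]$ for $f$ when $f$ is nonsingular, and for a new symbol $0$ when it is singular. The category $\CD$ has the objects of $\CP$, and its morphisms are the members of $\CR$ together with a zero in each hom-set. The composite of $r$ and $r'$ is $[rr']$; by the proposition, this is $rr'$ if $rr'\in\CR$ and $0$ otherwise. Composition is associative because, by (b), both bracketings of a triple give $[rr'r'']$.

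The last three assumptions are used only for the following result.

\begin{proposition}\label{list}
The subobjects of any object $A$ can be listed without repetition as $m_j\colon U_j\to A$ for $0\le j\le t$, with $m_0=1_A$, in such a way that:
\begin{enumerate}
\item[(a)] $m_i^*m_j$ is singular whenever $i>j$;
\item[(b)] for each proper $k$ into $U_j$, the subobject $m_jk$ is $m_i$ for some $i>j$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Assumptions~\ref{a5} and \ref{a6} there is a list in which $m_i^*m_j\in\CM$ implies $i\le j$. Since $1_A^*m\in\CM$ for all $m$, it begins with $1_A$.

(a) Assumption~\ref{a4} gives $m_i^*m_j=\ell k^*$. For $i>j$ this is not in $\CM$, so $k$ is proper.

(b) We have $m_i=m_jku$ for some $i$ and some invertible $u$. Then $m_j^*m_i=ku$ is in $\CM$, so $j\le i$. It is not an identity, so $j\ne i$.
\end{proof}

We fix such a list for each object. Sums over $\Sub A$ are taken over these representatives.

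\section{The kernel module}\label{ker}

Let $M(A,B)$ be the pointed set consisting of $0$ and the nonsingular morphisms $A\to B$. By Proposition~\ref{sing}(b), the rule $[f]\mapsto[gfr]$ is well defined and makes $M$ a functor from $\CD^{\mathrm{op}}\times\CP$ to pointed sets, with the zeros of $\CD$ acting as zero. By Proposition~\ref{sing}(a), this is the kernel module of \cite[Section~4]{LS}.

Let $\CX$ be a category with zero morphisms, let $F\colon\CD\to\CX$ preserve zero morphisms, and let $T\colon\CP\to\CX$ be any functor. The objects
\[
\widehat FB=\int^{A}M(A,B)\wedge FA
\qquad\text{and}\qquad
\widetilde TA=\int_B[M(A,B),TB]
\]
are the weighted colimit and limit defined, when they exist, by natural bijections
\begin{align*}
\CX(\widehat FB,X)&\cong\mathrm{Nat}\big(M(-,B),\CX(F-,X)\big),\\
\CX(X,\widetilde TA)&\cong\mathrm{Nat}\big(M(A,-),\CX(X,T-)\big).
\end{align*}
Here $\mathrm{Nat}$ denotes natural families of pointed maps. If all these objects exist, they define functors $\widehat M\colon F\mapsto\widehat F$ and $\widetilde M\colon T\mapsto\widetilde T$. Natural transformations $\widehat F\to T$ and $F\to\widetilde T$ both amount to pointed maps $M(A,B)\to\CX(FA,TB)$ natural in $A$ and $B$. This gives the adjunction of Lack and Street:
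\begin{equation}\label{adj}
\xymatrix{
[\CD,\CX]_{\mathrm{pt}} \ar@<1.5ex>[rr]^-{\widehat M} \ar@{}[rr]|-{\bot} && [\CP,\CX]\ . \ar@<1.5ex>[ll]^-{\widetilde M}
}
\end{equation}

The \emph{joint kernel} of a family of morphisms out of an object is the universal morphism into that object whose composite with each of them is zero. It is a monomorphism. The next formulas are those of \cite[Theorem~4.1]{LS}.

\begin{proposition}\label{form}
In each of \textup{(a)} and \textup{(b)}, the first object exists if the second does.
\begin{enumerate}
\item[(a)] $\widehat FB$ is the coproduct of the $FU$ over all $m\colon U\to B$ in $\Sub B$, naturally in $F$.
\item[(b)] $\widetilde TA$ is the joint kernel $\iota_A\colon\widetilde TA\to TA$ of the $Tk^*$ for proper $k$ into $A$. In particular, $Tf\circ\iota_A=0$ for singular $f$.
\item[(c)] When \eqref{adj} exists, its counit at $T$ and $B$ restricts to $Tm\circ\iota_U$ on the summand $\widetilde TU$ indexed by $m\colon U\to B$.
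\end{enumerate}
\end{proposition}

\begin{proof}
(a) A nonzero element of $M(A,B)$ has the form $mr$. The representative $m$ is unique by Assumption~\ref{a1}, and then $r$ is unique as $m$ is a monomorphism. The action of $r'$ sends $mr$ to $m(rr')$ if $rr'\in\CR$, and to $0$ otherwise. So $M(-,B)$ is the coproduct of the pointed representables $\CD(-,U)$, generated by the elements $m\in M(U,B)$. Now apply the Yoneda lemma.

(b) The functor $M(A,-)$ arises from $\CP(A,-)$ by adjoining $0$ and identifying the singular morphisms with it. By the Yoneda lemma, the natural families $M(A,-)\to\CX(X,T-)$ are therefore the maps $[f]\mapsto Tf\circ x$, one for each $x\colon X\to TA$ killed by all $Tf$ with $f$ singular. This condition says that $Tk^*\circ x=0$ for all proper $k$.

(c) The counit corresponds to the identity of $\widetilde T$, and so to the family $[f]\mapsto Tf\circ\iota$. Its restriction to the summand indexed by $m$ is the value of this family at the generator $m$.
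\end{proof}

\section{The tower of kernels}\label{tow}

\begin{proposition}\label{tower}
Suppose $\CX$ has zero morphisms and kernels of split epimorphisms. Take $T\colon\CP\to\CX$ and an object $A$, with its list $m_j\colon U_j\to A$ for $0\le j\le t$. For each $j$, the joint kernel $K_j$ of the $Tm_i^*$ with $i>j$ exists, so that we have a tower
\[
\widetilde TA=K_0\subseteq K_1\subseteq\dots\subseteq K_t=TA\ .
\]
For $j\ge1$, the morphisms $Tm_j^*$ and $Tm_j$ restrict to morphisms $\pi_j$ and $\sigma_j$ in
\begin{equation}\label{split}
\xymatrix{
K_{j-1} \ar[r] & K_j \ar@<0.7ex>[r]^-{\pi_j} & \widetilde TU_j \ar@<0.7ex>[l]^-{\sigma_j}
}
\end{equation}
such that $\pi_j\sigma_j=1$ and $K_{j-1}$ is the kernel of $\pi_j$.
\end{proposition}

\begin{proof}
For $j\ge1$, composition with $m_j$ embeds $\Sub U_j$ in the set of proper subobjects of $A$. By induction on the number of subobjects, we may therefore suppose that $\widetilde TU_j$ exists. Start from $K_t=TA$, and suppose $K_j$ has been constructed, where $j\ge1$.

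For proper $k$ into $U_j$, Proposition~\ref{list}(b) shows that $k^*m_j^*=(m_jk)^*$ is some $m_i^*$ with $i>j$, followed by an isomorphism. So $Tk^*\circ Tm_j^*$ vanishes on $K_j$. Thus $Tm_j^*$ restricts to $\pi_j\colon K_j\to\widetilde TU_j$.

For $i>j$, Proposition~\ref{list}(a) says that $m_i^*m_j$ is singular. So $Tm_i^*\circ Tm_j$ vanishes on $\widetilde TU_j$. Thus $Tm_j$ restricts to $\sigma_j\colon\widetilde TU_j\to K_j$.

From $m_j^*m_j=1$ we get $\pi_j\sigma_j=1$. Hence $\pi_j$ has a kernel. This kernel is the part of $K_j$ killed by $Tm_j^*$, which is $K_{j-1}$.
\end{proof}

By Propositions~\ref{form} and \ref{tower}, the adjunction \eqref{adj} exists as soon as $\CX$ has zero morphisms, finite coproducts and kernels of split epimorphisms.

\begin{theorem}[Lack-Street]\label{main}
Let Assumptions~\ref{a1}--\ref{a6} hold, and let $\CX$ be an additive category with finite direct sums and split idempotents. Then the adjunction \eqref{adj} exists and is an equivalence.
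\end{theorem}

\begin{proof}
If $\pi\sigma=1$ in $\CX$, then splitting the idempotent $1-\sigma\pi$ gives a kernel of $\pi$, and this kernel and $\sigma$ are the injections of a direct sum. So the adjunction exists, and \eqref{split} gives $K_j=K_{j-1}\oplus\widetilde TU_j$. Therefore
\[
TA=\widetilde TU_0\oplus\widetilde TU_1\oplus\dots\oplus\widetilde TU_t\ ,
\]
with injections $Tm_j\circ\iota_{U_j}$. By Proposition~\ref{form}(c), this says that the counit $\varepsilon$ is invertible.

For the unit $\eta$, the triangle identity $\varepsilon_{\widehat F}\circ\widehat M(\eta_F)=1$ now shows that $\widehat M(\eta_F)$ is invertible. By Proposition~\ref{form}(a), its component at $A$ is the direct sum of the morphisms $(\eta_F)_{U_j}$. So each of these is invertible, and the one with $j=0$ is $(\eta_F)_A$.
\end{proof}

\begin{remark}
Split idempotents served only to provide kernels of split epimorphisms. So the proof also applies to weakly idempotent complete $\CX$, as allowed in \cite{Walde}. It gives a formula for the projection of $TA$ onto $\widetilde TA$ as well. Since $1-T(m_jm_j^*)$ restricts on $K_j$ to the projection onto $K_{j-1}$, the formula is
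\[
\big(1-T(m_1m_1^*)\big)\circ\dots\circ\big(1-T(m_tm_t^*)\big)\ .
\]
\end{remark}

\section{Examples of the tower}\label{exx}

The assumptions are checked for both of the following examples in \cite[Section~3]{LS}.

\begin{example}
Let $\CP=\Delta^{\mathrm{op}}$, with $\CM$ generated by the degeneracy operators and $s_i^*=d_{i+1}$. Then $\CR$ consists of the identities and the operators $d_0$, and $\widetilde T$ is the Moore complex $N$ of $T$. In degree $2$ we can use the list $1,s_0,s_1,s_0s_0$. Here $s_1$ must follow $s_0$, since $s_0^*s_1=1$ whereas $s_1^*s_0=s_0d_1$ is singular. The tower is
\[
\ker d_1\cap\ker d_2\ \subseteq\ \ker d_2\ \subseteq\ \ker(d_1d_2)\ \subseteq\ T_2\ ,
\]
and it yields $T_2=N_2\oplus s_0N_1\oplus s_1N_1\oplus s_0s_0N_0$.
\end{example}

\begin{example}
Let $\CP$ be the category of finite sets and either all partial functions or the injective ones. Let $\CM$ consist of the total injections, with $m^*$ the partial inverse of $m$. The singular morphisms are those which are not everywhere defined. Any list of the subsets of $A$ in order of non-increasing size will do, and $\widetilde TA$ is the part of $TA$ killed by restriction to every proper subset. Theorem~\ref{main} gives the equivalences of \cite{Pir} and \cite{CEF} respectively.
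\end{example}

\section{When \texorpdfstring{$\CX$}{X} is semiabelian}\label{semi}

A category is \emph{semiabelian} when it is pointed, Barr exact and protomodular, and has finite coproducts. We use three standard facts about such a category.
\begin{enumerate}
\item[(i)] A morphism of split epimorphisms, commuting with the sections, is invertible if it is invertible on kernels and on codomains. This is protomodularity.
\item[(ii)] Coequalizers exist, and every reflexive relation is an equivalence relation, hence the kernel pair of its coequalizer \cite{JMT}.
\item[(iii)] In a pushout square of regular epimorphisms, the comparison morphism to the pullback is a regular epimorphism \cite[Theorem~5.7]{CKP}.
\end{enumerate}

The next result is \cite[Theorem~8.7]{LS} with their Assumption~8.1 removed. The use of (ii) and (iii) follows their argument; the tower takes the place of that assumption.

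\begin{theorem}
Let Assumptions~\ref{a1}--\ref{a6} hold, and let $\CX$ be semiabelian. Then $\widetilde M\colon[\CP,\CX]\to[\CD,\CX]_{\mathrm{pt}}$ has a left adjoint, is conservative, and preserves reflexive coequalizers. In particular, it is monadic.
\end{theorem}

\begin{proof}
The adjunction exists by Section~\ref{tow}. Take $\varphi\colon S\to T$ in $[\CP,\CX]$ and fix $A$. By naturality, $\varphi_A$ restricts to morphisms $\varphi_j\colon K_j(S)\to K_j(T)$ between the two towers, with $\varphi_t=\varphi_A$ and $\varphi_0=(\widetilde M\varphi)_A$. The triple $\varphi_{j-1}$, $\varphi_j$, $(\widetilde M\varphi)_{U_j}$ is a morphism between the diagrams \eqref{split} for $S$ and $T$.

If $\widetilde M\varphi$ is invertible then, ascending the tower by (i), each $\varphi_j$ is invertible. So $\widetilde M$ is conservative.

Next suppose $\varphi$ is a pointwise regular epimorphism. We descend the tower to show that $\widetilde M\varphi$ is one too. If $\varphi_j$ is a regular epimorphism and $j\ge1$, then all sides of the square
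\[
\xymatrix{
K_j(S)\ar[rr]^-{\varphi_j}\ar[d]_-{\pi_j} && K_j(T)\ar[d]^-{\pi_j}\\
\widetilde SU_j\ar[rr]_-{(\widetilde M\varphi)_{U_j}} && \widetilde TU_j
}
\]
are regular epimorphisms. The square is a pushout: given $a\varphi_j=b\pi_j$, the required morphism is $a\sigma_j$. By (iii), the comparison morphism to the pullback is a regular epimorphism. Pulling it back along the inclusion $y\mapsto(0,y)$ of $K_{j-1}(T)$ gives $\varphi_{j-1}$, which is therefore a regular epimorphism. In this way we reach $\varphi_0$.

Finally let $\varphi\colon S\to T$ be the coequalizer of a reflexive pair $Q\rightrightarrows S$. By (ii), the image of $Q\to S\times S$ is the kernel pair of $\varphi$. So $Q\to S\times_TS$ and $\varphi$ are pointwise regular epimorphisms. The functor $\widetilde M$ preserves both of these, and as a right adjoint it preserves the kernel pair. Hence $\widetilde M\varphi$ is the coequalizer of $\widetilde Q\rightrightarrows\widetilde S$. Monadicity follows from Beck's theorem.
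\end{proof}

\end{document}
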